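# A conservative display calculus and finite cut-free proofs for Propositional Dynamic Logic with converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a proper multi-type display calculus for Propositional Dynamic Logic (PDL) with converse. It is sound, complete and conservative, and has the full display property, cut elimination and the subformula property. The earlier calculus of Frittella, Greco, Kurz and Palmigiano turns out not to be conservative. We prove that an infinitary rule is unavoidable in cut-free Belnap-style calculi with the standard implication rules, whatever types and connectives are added. Finally, we obtain a cut-free complete calculus for PDL with converse whose rules are finitary and whose proofs are finite trees with back edges.

*Math. Subject Class.:* 03B45, 03B70, 03F03, 03F05.

## 1 Introduction

This paper takes up the two problems left open by Frittella, Greco, Kurz and Palmigiano in [6]. Their main theorem provides a multi-type display calculus which is complete for PDL and has Belnap-style cut elimination and the subformula property. Iteration is handled through a type of transitive actions, and this has two costs. First, some display postulates involve *virtual adjoints*, which have no semantics, so conservativity over PDL is only conjectured. Second, the induction axiom is derived by infinitary rules. The authors conjecture that a structural account of transitive closure is the key to removing them.

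The second problem reflects a trade-off between infinitary rules [1, 11, 15] and analytic cuts. Greco, Liang and Palmigiano [8] obtain a conservative display calculus by passing to a different logic, that of measurable Kleene algebras. Outside the display framework, cyclic proofs avoid the trade-off for PDL without converse (see e.g. [3]).

The language of [6], however, also has backward modalities, and the cyclic calculi for such modalities in [12, 13, 18] all use analytic cut. Rooduijn and Venema [18] point out the obstacle to using richer sequents instead: their number becomes unbounded. Even without converse, Docherty and Rowe [5] leave the cut-free completeness of their cyclic labelled calculus open. Goré and Widmann [7] do avoid cut in the presence of converse, in a graph-based satisfiability algorithm rather than a sequent calculus.

We write CPDL for PDL with converse.

**Theorem 1.1.**

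1. *There is a proper multi-type display calculus $\mathbf D$ which is sound and complete for CPDL, and hence conservative over PDL. It has the full display property, cut elimination and the subformula property. Its structural rules for iteration involve no formulas, and only one of its rules is infinitary.*
2. *The calculus of [6] is not conservative over PDL.*
3. *No finitary Belnap calculus (Definition 8.1), over any types and connectives, is both sound and cut-free complete for PDL.*
4. *There is a labelled calculus $\mathbf C$, sound and complete for CPDL, with finitary rules, finite cyclic proofs and no cut rule. Its proofs contain only formulas obtained by Fischer–Ladner decomposition of the root formula.*

Item 1 strengthens the main theorem of [6], and item 2 shows that a change of calculus was necessary. By item 3, no gain in structural expressivity can by itself remove the infinitary rule. Item 4 escapes the trade-off for the whole language, backward modalities included. To our knowledge, $\mathbf C$ is the first cut-free complete cyclic sequent calculus for CPDL.

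The idea behind $\mathbf D$ is to replace transitive actions by *sets of paths*. Iteration then splits into a normal box followed by a normal diamond, and both have genuine adjoints. Splitting a monotone operator through an extra type is the method used in [4] for non-normal modal logics. The idea behind $\mathbf C$ is to compress the paths met in a derivation into finite automata, which record the formulas already derived along them.

The paper is structured as follows. Section 2 recalls CPDL and proper display calculi. Section 3 defines $\mathbf D$, and Sections 4–6 prove item 1. Section 7 proves item 2, and Section 8 proves items 3 and 4. Section 9 concludes. Two technical verifications are in the Appendix.

## 2 Preliminaries

### 2.1 Propositional Dynamic Logic with converse

Formulas and actions are generated from atomic propositions $p$ and atomic actions $a$:

$$A::=p\mid\top\mid\bot\mid A\wedge A\mid A\vee A\mid A\to A\mid[\alpha]A,$$
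$$\alpha::=a\mid A?\mid\alpha;\alpha\mid\alpha\cup\alpha\mid\alpha^\smile\mid\alpha^*.$$

We put $\neg A:=A\to\bot$, $\langle\alpha\rangle A:=\neg[\alpha]\neg A$ and $\alpha^+:=\alpha;\alpha^*$. The adjoint modalities of [6] are $[\alpha^\smile]$ and $\langle\alpha^\smile\rangle$. Validity refers to standard Kripke models, where $\smile$ is converse and $*$ is reflexive transitive closure.

We use the following completeness theorem [16, 9]. A formula is valid iff it follows by modus ponens and necessitation from tautologies, the axiom K for each $[\alpha]$, and the axioms below.

| Name | Axiom |
|---|---|
| Choice | $[\alpha\cup\beta]A\leftrightarrow[\alpha]A\wedge[\beta]A$ |
| Composition | $[\alpha;\beta]A\leftrightarrow[\alpha][\beta]A$ |
| Test | $[B?]A\leftrightarrow(B\to A)$ |
| Fixed point | $[\alpha^*]A\leftrightarrow A\wedge[\alpha][\alpha^*]A$ |
| Induction | $A\wedge[\alpha^*](A\to[\alpha]A)\to[\alpha^*]A$ |
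| Converse | $A\to[\alpha]\langle\alpha^\smile\rangle A$ and $A\to[\alpha^\smile]\langle\alpha\rangle A$ |

### 2.2 Proper multi-type display calculi

A sequent $x\vdash y$ consists of two structures, built from operational terms by structural connectives. Every substructure is in antecedent or in succedent position. The *full display property* says that invertible display postulates can turn any substructure of any sequent into the whole antecedent or the whole succedent, according to its position.

A calculus is *proper* [2, 6] if the following conditions hold.

- **C$_1$.** Except in cuts, operational terms in premises are subterms of terms in the conclusion.
- **C$_2$, C$'_2$, C$_4$.** Congruent parameters agree in shape, type and position.
- **C$_3$.** A parameter is congruent to at most one constituent of the conclusion.
- **C$_5$.** Principal terms are displayed.
- **C$'_6$, C$'_7$.** Rules are closed under substituting structures for congruent parameters, within each type.
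- **C$'_8$.** A cut whose term is principal on both sides reduces to cuts on proper subterms.
- **C$_9$, C$_{10}$.** Both sides of a derivable sequent have the same type, and so do all sequents in a cut.

## 3 Language and rules

**Iteration through paths.** We use three types: $\mathsf{Fm}$, $\mathsf{Act}$ and $\mathsf{Path}$. Over a set $W$ of worlds, their terms denote subsets of $W$, subsets of $W\times W$, and sets of sequences $(u_0,\dots,u_n)$ in $W$ with $n\ge0$. The *steps* of such a sequence are the pairs $(u_i,u_{i+1})$, and its *ends* form the pair $(u_0,u_n)$.

For a relation $R$, let $\Box R$ be the set of sequences all of whose steps are in $R$. For a set $P$ of sequences, let $\Diamond P$ be the set of their ends. Then $\Box$ preserves all intersections, $\Diamond$ preserves all unions, and

$$R^*=\Diamond\Box R.$$

**The operational language.** We keep the grammar of Section 2.1, but read $\alpha^*$ as $\Diamond\Box\alpha$, where $\Box:\mathsf{Act}\to\mathsf{Path}$ and $\Diamond:\mathsf{Path}\to\mathsf{Act}$. Thus the terms of type $\mathsf{Fm}$ are exactly the CPDL-formulas.

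**The propositional base.** For $\mathsf{Fm}$ we take the standard display calculus for classical logic given in the appendix of [6]. Its structural connectives are $\mathrm I$, comma, $>$ and $<$. It has display postulates, the unit, weakening, contraction, exchange, associativity and Grishin rules, and introduction rules for $\top,\bot,\wedge,\vee,\to$. It is proper, has the full display property, and is sound and complete for classical logic. Its implication rules are

$$\frac{X\vdash A\qquad B\vdash Y}{A\to B\vdash X>Y}\ {\to_L}\qquad\qquad\frac{X\vdash A>B}{X\vdash A\to B}\ {\to_R}$$

**The structural language.** Structures of type $\mathsf{Fm}$ are written $X,Y,Z$, those of type $\mathsf{Act}$ are written $\Pi,\Sigma$, and those of type $\mathsf{Path}$ are written $\Delta$. We add the following connectives, which may occur only in antecedent position.

| Structure | Type | Meaning |
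|---|---|---|
| $\Pi\blacktriangle X$ | $\mathsf{Fm}$ | $\{v\mid(u,v)\in\Pi\text{ for some }u\in X\}$ |
| $\Phi$ | $\mathsf{Act}$ | the identity relation |
| $\Pi\mathbin{\hat;}\Sigma$ | $\mathsf{Act}$ | composition |
| $\Pi^{\hat\smile}$ | $\mathsf{Act}$ | converse |
| $X\hat?$ | $\mathsf{Act}$ | $\{(u,u)\mid u\in X\}$ |
| $\hat\Diamond\Delta$ | $\mathsf{Act}$ | the ends of members of $\Delta$ |
| $\mathsf S\Delta$ | $\mathsf{Act}$ | the steps of members of $\Delta$ |
| $\mathsf E$ | $\mathsf{Path}$ | all one-element sequences |
| $\Pi\cdot\Delta$ | $\mathsf{Path}$ | $\{(u,u_0,\dots,u_n)\mid(u,u_0)\in\Pi,\ (u_0,\dots,u_n)\in\Delta\}$ |

**Display postulates.** For each connective $f$ in the table and each of its coordinates $i$, we add a residual $f_i^\sharp$, which may occur only in succedent position. Its $i$-th argument is succedent and its other arguments are antecedent. Writing $\Leftrightarrow$ for a rule which applies in both directions, we postulate

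$$f(x_1,\dots,x_i,\dots,x_k)\vdash y\quad\Leftrightarrow\quad x_i\vdash f^\sharp_i(x_1,\dots,y,\dots,x_k).$$

Three residuals have their own symbols:

$$X\vdash\Pi\vartriangleright Y\ \Leftrightarrow\ \Pi\blacktriangle X\vdash Y\ \Leftrightarrow\ \Pi\vdash Y\vartriangleleft X,\qquad\quad\mathsf S\Delta\vdash\Sigma\ \Leftrightarrow\ \Delta\vdash\check\Box\Sigma.$$

All sequents and substitutions must respect types and positions.

**Identity and cut.** The axioms are $p\vdash p$ and $a\vdash a$. For every operational term $c$ of any type, cut infers $x\vdash y$ from $x\vdash c$ and $c\vdash y$.

**Operational rules.** For $f\in\{\,;\,,\smile,?,\Diamond\}$, with structural counterpart $\hat f$, we have

$$\frac{\hat f(c_1,\dots,c_k)\vdash\Sigma}{f(c_1,\dots,c_k)\vdash\Sigma}\ f_L\qquad\qquad\frac{x_1\vdash c_1\quad\cdots\quad x_k\vdash c_k}{\hat f(x_1,\dots,x_k)\vdash f(c_1,\dots,c_k)}\ f_R$$

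The remaining operational rules are

$$\frac{\Pi\vdash\alpha\quad A\vdash Y}{[\alpha]A\vdash\Pi\vartriangleright Y}\qquad\frac{X\vdash\alpha\vartriangleright A}{X\vdash[\alpha]A}\qquad\frac{\alpha\vdash\Sigma}{\Box\alpha\vdash\check\Box\Sigma}\qquad\frac{\Delta\vdash\check\Box\alpha}{\Delta\vdash\Box\alpha}$$

$$\frac{\alpha_1\vdash\Sigma\quad\alpha_2\vdash\Sigma}{\alpha_1\cup\alpha_2\vdash\Sigma}\qquad\qquad\frac{\Pi\vdash\alpha_i}{\Pi\vdash\alpha_1\cup\alpha_2}$$

**Action rules.**

$$\begin{array}{lrcl}
(\mathit{skip})&X\vdash Y&\Leftrightarrow&\Phi\blacktriangle X\vdash Y\\
(\mathit{comp})&\Sigma\blacktriangle(\Pi\blacktriangle X)\vdash Y&\Leftrightarrow&(\Pi\mathbin{\hat;}\Sigma)\blacktriangle X\vdash Y\\
(\mathit{test})&Z,X\vdash Y&\Leftrightarrow&Z\hat?\blacktriangle X\vdash Y\\
(\mathit{conv})&(\Pi\blacktriangle X),Z\vdash\mathrm I&\Leftrightarrow&(\Pi^{\hat\smile}\blacktriangle Z),X\vdash\mathrm I
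\end{array}$$

**Path rules.** Put $\Pi^{(0)}:=\Phi$ and $\Pi^{(n+1)}:=\Pi\mathbin{\hat;}\Pi^{(n)}$.

$$\frac{\hat\Diamond\mathsf E\vdash\Sigma}{\Phi\vdash\Sigma}\ e_0\qquad\frac{\hat\Diamond(\Pi\cdot\Delta)\vdash\Sigma}{\Pi\mathbin{\hat;}\hat\Diamond\Delta\vdash\Sigma}\ e_1\qquad\frac{}{\mathsf S\mathsf E\vdash\Sigma}\ s_0\qquad\frac{\Pi\vdash\Sigma\quad\mathsf S\Delta\vdash\Sigma}{\mathsf S(\Pi\cdot\Delta)\vdash\Sigma}\ s_1$$

$$\frac{\big(\,(\mathsf S\Delta)^{(n)}\vdash\Sigma\ \big|\ n\ge0\,\big)}{\hat\Diamond\Delta\vdash\Sigma}\ \omega$$

This completes the definition of $\mathbf D$. Its derivations are well-founded trees.

## 4 Soundness

Since $\mathbf D$ has no virtual adjoints, all its sequents can be interpreted. Fix a Kripke model. In antecedent position, $\mathrm I$, comma and $X>Y$ denote $W$, intersection and $Y\setminus X$. In succedent position they denote $\varnothing$, union and $(W\setminus X)\cup Y$. The connective $<$ is symmetric to $>$.

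Each operation $f$ in the table of Section 3 preserves arbitrary unions in each coordinate. So we can interpret $f^\sharp_i(x_1,\dots,y,\dots,x_k)$ as the largest $x_i$ with $f(x_1,\dots,x_k)\subseteq y$. The turnstile is inclusion.

**Proposition 4.1.** *Every sequent derivable in $\mathbf D$ holds in every Kripke model.*

*Proof.* The display postulates hold by the definition of the residuals, and cut holds by transitivity. Each $f$ has the same meaning as $\hat f$. Likewise $[\alpha]A$ means the same as $\alpha\vartriangleright A$, and $\Box\alpha$ the same as $\check\Box\alpha$. Their rules therefore follow from monotonicity or antitonicity in each coordinate. The rules for $\cup$ are immediate.

In each of *skip*, *comp* and *test*, the two antecedents are equal. Both sides of *conv* say that $\Pi$ is disjoint from $X\times Z$. The path rules follow from

$$\hat\Diamond\mathsf E=\Phi,\quad\hat\Diamond(\Pi\cdot\Delta)=\Pi\mathbin{\hat;}\hat\Diamond\Delta,\quad\mathsf S\mathsf E=\varnothing,\quad\mathsf S(\Pi\cdot\Delta)\subseteq\Pi\cup\mathsf S\Delta,\quad\hat\Diamond\Delta\subseteq\bigcup_{n}(\mathsf S\Delta)^{(n)}.$$

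The last inclusion holds because the ends of a sequence are connected by its own steps. ∎

## 5 Completeness

We derive the axioms and rules of Section 2.1, using cut freely. For sequents $S,S'$, write $S\approx S'$ if one is derivable exactly when the other is. By induction on terms, $c\vdash c$ is derivable for every $c$.

**Lemma 5.1.**

1. $X\vdash[\alpha]A\ \approx\ \alpha\blacktriangle X\vdash A\ \approx\ \alpha\vdash A\vartriangleleft X$.
2. $f(\bar c)\vdash\Sigma\ \approx\ \hat f(\bar c)\vdash\Sigma$ *for* $f\in\{\,;\,,\smile,?,\Diamond\}$.
3. $\alpha\cup\beta\vdash\Sigma$ *is derivable iff* $\alpha\vdash\Sigma$ *and* $\beta\vdash\Sigma$ *are.*
4. $\alpha^*\vdash\Sigma$ *is derivable iff* $\alpha^{(n)}\vdash\Sigma$ *is derivable for all* $n\geq0$.

*Proof.* In items 1–3, up to display, one direction is an introduction rule. For the other, cut with $[\alpha]A\vdash\alpha\vartriangleright A$, with $\hat f(\bar c)\vdash f(\bar c)$, and with $\alpha\vdash\alpha\cup\beta$ and $\beta\vdash\alpha\cup\beta$, respectively.

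For item 4, suppose first that all $\alpha^{(n)}\vdash\Sigma$ are derivable. From $\Box\alpha\vdash\check\Box\alpha$ we get $\mathsf S\Box\alpha\vdash\alpha$. Displaying the $n$ copies of $\alpha$ in turn and cutting gives $(\mathsf S\Box\alpha)^{(n)}\vdash\Sigma$. Now apply $\omega$ and $\Diamond_L$.

Conversely, suppose $\alpha^*\vdash\Sigma$ is derivable. Put $\Delta_0:=\mathsf E$ and $\Delta_{n+1}:=\alpha\cdot\Delta_n$. The rules $s_0,s_1$ give $\mathsf S\Delta_n\vdash\alpha$. Hence we obtain successively

$$\Delta_n\vdash\Box\alpha,\qquad\hat\Diamond\Delta_n\vdash\alpha^*,\qquad\hat\Diamond\Delta_n\vdash\Sigma.$$

It remains to show, by induction on $n$ and for all $\Sigma$, that $\hat\Diamond\Delta_n\vdash\Sigma$ yields $\alpha^{(n)}\vdash\Sigma$. The case $n=0$ is $e_0$. For $n+1$, the rule $e_1$ gives $\alpha\mathbin{\hat;}\hat\Diamond\Delta_n\vdash\Sigma$. Display $\hat\Diamond\Delta_n$, apply the induction hypothesis, and undo the display step. ∎

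**Proposition 5.2.** *If $A\to B$ is valid, then $\mathbf D$ derives $A\vdash B$.*

*Proof.* Tautologies and modus ponens come from the propositional base and cut. We use Lemma 5.1 throughout.

*Necessitation and K.* From $\mathrm I\vdash A$, weakening gives $\alpha\blacktriangle\mathrm I\vdash A$, so $\mathrm I\vdash[\alpha]A$. For $C=[\alpha](A\to B)\wedge[\alpha]A$, we have $\alpha\blacktriangle C\vdash A\to B$ and $\alpha\blacktriangle C\vdash A$. Hence $\alpha\blacktriangle C\vdash B$, and so $C\vdash[\alpha]B$.

*Choice, Composition and Test.* The sequent $X\vdash[\alpha\cup\beta]A$ is derivable iff $X\vdash[\alpha]A$ and $X\vdash[\beta]A$ are. By *comp* and *test*,

$$X\vdash[\alpha;\beta]A\ \approx\ \beta\blacktriangle(\alpha\blacktriangle X)\vdash A\ \approx\ X\vdash[\alpha][\beta]A,$$
$$X\vdash[B?]A\ \approx\ B,X\vdash A\ \approx\ X\vdash B\to A.$$

Taking for $X$ either side of the axiom gives both implications.

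*Converse.* By *conv*,

$$A\vdash[\alpha]\neg B\ \approx\ (\alpha\blacktriangle A),B\vdash\mathrm I\ \approx\ (\alpha^\smile\blacktriangle B),A\vdash\mathrm I\ \approx\ B\vdash[\alpha^\smile]\neg A.$$

Take $B=[\alpha^\smile]\neg A$ for the first axiom and $A=[\alpha]\neg B$ for the second.

*Fixed point and Induction.* By *skip*, *comp* and induction on $n$, we have $\alpha^{(n)}\blacktriangle X\vdash A\approx X\vdash[\alpha]^nA$. Lemma 5.1(4) therefore gives

$$X\vdash[\alpha^*]A\text{ is derivable iff }X\vdash[\alpha]^nA\text{ is derivable for all }n\ge0.\tag{5.1}$$

Applying (5.1) to $\alpha\blacktriangle X$ shows that $X\vdash[\alpha][\alpha^*]A$ is derivable iff $X\vdash[\alpha]^nA$ is derivable for all $n\ge1$. The fixed point axiom follows.

Finally, let $C=A\wedge[\alpha^*](A\to[\alpha]A)$. By (5.1), $C\vdash[\alpha]^n(A\to[\alpha]A)$ for all $n$. Induction on $n$, using K and necessitation, gives $C\vdash[\alpha]^nA$ for all $n$. By (5.1) again, $C\vdash[\alpha^*]A$. ∎

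## 6 Cut-elimination

**Proposition 6.1.** *$\mathbf D$ is proper and has the full display property, cut elimination and the subformula property.*

*Proof.* The postulates display each immediate substructure of either side of a sequent. The full display property follows by induction on depth.

All rules are well-typed schemas, and principal terms are displayed. Each parametric variable occurs exactly once in the conclusion and keeps its position in the premises. Outside cut, operational variables in premises stand for subterms of the principal term. This gives all the conditions except C$'_8$, which is checked in Appendix A.1.

We recall Belnap's argument [2], to make clear that it applies to infinitely branching derivations. We show by induction on $c$ that if $x\vdash c$ and $c\vdash y$ have cut-free derivations, so does $x\vdash y$.

Assume first that $c$ is principal in the last inference of the derivation of $x\vdash c$. We claim that in any cut-free derivable sequent, any selection of antecedent substructures $c$ can be replaced by $x$, preserving cut-free derivability. Argue by well-founded induction on the derivation. Parametric occurrences are replaced in the premises, and the rule is reapplied. If a selected occurrence is principal, it is displayed. After replacing the others, remove it by C$'_8$ and the induction hypothesis on $c$. The claim, applied to $c\vdash y$, gives $x\vdash y$.

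In general, replace succedent occurrences of $c$ by $y$ in the derivation of $x\vdash c$ in the same way, using the case just proved at principal occurrences.

A well-founded induction now removes all cuts from a derivation. The subformula property follows from C$_1$. ∎

Propositions 4.1, 5.2 and 6.1 prove Theorem 1.1(1).

## 7 The issue of conservativity

By Propositions 4.1 and 5.2, $\mathbf D$ derives exactly the valid sequents between PDL-formulas. We now show that the calculus of [6] derives more.

In this section the notation and rules are those of [6, Section 3], and $\Delta$ ranges over structures of the transitive action type. The connective $\oplus$ is structural transitive closure, $\ominus$ is its right adjoint, and $\vartriangleleft_0$ is a virtual adjoint. Besides the propositional and modal rules, including the counterpart *act* of our *comp*, we need

$$\Pi^\oplus\vdash\Delta\ \Leftrightarrow\ \Pi\vdash\Delta^\ominus,\qquad\qquad\Delta\blacktriangle_0X\vdash Y\ \Leftrightarrow\ \Delta\vdash Y\vartriangleleft_0X,$$

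$$\frac{\Pi\vdash\alpha}{\Pi^\oplus\vdash\alpha^+}\ +_R\qquad\frac{\Pi\vdash\Delta^\ominus\quad\Sigma\vdash\Delta^\ominus}{\Pi\mathbin{\hat;}\Sigma\vdash\Delta^\ominus}\ \mathit{abs}\qquad\frac{\Pi^\oplus\blacktriangle_0X\vdash Y}{\Pi\blacktriangle_1X\vdash Y}\ \mathit{dem}$$

**Proposition 7.1.** *The calculus of [6] derives the invalid sequent $[a^+]p\wedge[b^+]p\vdash[a][b]p$.*

*Proof.* Let $X$ be the structure $[a^+]p,[b^+]p$, and let $\Delta:=p\vartriangleleft_0X$. From $a^\oplus\vdash a^+$ and $p\vdash p$, the left box rule, weakening and display give $a^\oplus\blacktriangle_0X\vdash p$. Hence $a^\oplus\vdash\Delta$, and so $a\vdash\Delta^\ominus$. Symmetrically, $b\vdash\Delta^\ominus$. We continue:

$$\begin{array}{ll}
a\mathbin{\hat;}b\vdash\Delta^\ominus&\mathit{abs}\\
(a\mathbin{\hat;}b)^\oplus\vdash p\vartriangleleft_0X&\text{display}\\
(a\mathbin{\hat;}b)^\oplus\blacktriangle_0X\vdash p&\text{display}\\
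(a\mathbin{\hat;}b)\blacktriangle_1X\vdash p&\mathit{dem}\\
b\blacktriangle_1(a\blacktriangle_1X)\vdash p&\mathit{act}\\
X\vdash[a][b]p&\text{display and right box rule, twice.}
\end{array}$$

Conclude by $\wedge_L$. The sequent fails at $0$ in the model with $R_a=\{(0,1)\}$, $R_b=\{(1,2)\}$ and $p$ true only at $1$. ∎

The fault lies in the combination of *abs*, which treats every $\Delta$ as transitive, with a virtual adjoint which gives that type to a non-transitive residual.

## 8 The issue of finitary rules

### 8.1 Finite trees do not suffice

Consider any multi-type language in which each coordinate of each connective has a sign. Then every subterm occurrence in a sequent, even inside an operational term, has a position.

Assume that the language contains $p,\top,\wedge,\to$ and $>$ with their usual signs. Fix $\circ\in\{*,+\}$. Assume that $[a]A$ and $[a^\circ]A$ are expressed by placing $A$ in fixed operational contexts which have one positive hole and contain neither $p$ nor $\to$. All other types and connectives are arbitrary. A *schema* is a rule built from connectives and typed structural or operational metavariables.

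**Definition 8.1.** A *finitary Belnap calculus* consists of atomic identity axioms, cut, $\to_L$, $\to_R$, and any set of schemas not mentioning $\to$, each satisfying these conditions:

- it has finitely many premises;
- no metavariable occurs twice in its conclusion;
- all occurrences of a metavariable have the same position.

Its derivations are finite trees.

The last two conditions are C$_3$ and C$_4$, stated for metavariables. The limitative results of Kracht [14] concern structural extensions of a fixed calculus. Here the types, the structural language and the introduction rules for iteration are all free to vary.

**Theorem 8.2.** *Suppose a finitary Belnap calculus derives all valid sequents between formulas built from $p,\top,\wedge,\to$ and $[a]$. If it has a cut-free derivation of the valid sequent*

$$p\wedge[a]p\wedge[a^\circ](p\to[a]p)\vdash[a^\circ]p,\tag{8.1}$$

*then it derives an invalid sequent between PDL-formulas.*

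*Proof.* Put $H:=p\to[a]p$, $P_0:=p$ and $P_{k+1}:=p\wedge[a]P_k$. An *$(m,n)$-variant* of a sequent is obtained by replacing

- each antecedent occurrence of $H$ by $\top$;
- each remaining antecedent occurrence of $p$ by some $P_i$ with $i\ge m$;
- each remaining succedent occurrence of $p$ by some $P_j$ with $j\le n$.

The indices are chosen independently for different occurrences.

*Claim.* If $S$ has a cut-free derivation, then for every $n$ there is an $m$ such that all $(m,n)$-variants of $S$ are derivable.

We argue by induction on the derivation. For $p\vdash p$ take $m=n$, since $P_i\vdash P_j$ is valid when $i\ge j$. The other identity axioms are their own variants.

Suppose the last inference is not $\to_L$ with principal formula $H$. Choose $m$ large enough for each of its finitely many premises. In this inference, each occurrence to be replaced lies inside the value of a metavariable. No metavariable is repeated in the conclusion, so any variant of the conclusion arises by assigning to each metavariable a variant of its old value. Assign arbitrary $(m,n)$-variants of their old values to the metavariables which occur only in premises. Since positions agree, the premises of the new instance are $(m,n)$-variants of the old ones, and are therefore derivable.

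Suppose the last inference derives $H\vdash X>Y$ from $X\vdash p$ and $[a]p\vdash Y$. Apply the induction hypothesis to the right premise and $n$, obtaining $k$. Then apply it to the left premise and $\max(n,k+1)$, obtaining $k'$. Let $m=\max(k,k')$.

An $(m,n)$-variant of the conclusion has the form $\top\vdash X'>Y'$. By the choice of $k'$ and $k$, both $X'\vdash P_{k+1}$ and $[a]P_k\vdash Y'$ are derivable. So $\to_L$ gives

$$P_{k+1}\to[a]P_k\vdash X'>Y'.$$

A cut with the valid sequent $\top\vdash P_{k+1}\to[a]P_k$ proves the claim.

Apply the claim to (8.1) with $n=0$. For some $m$, the calculus derives

$$P_m\wedge[a]P_m\wedge[a^\circ]\top\vdash[a^\circ]p.$$

This fails at $0$ on the $a$-chain $0\to1\to\dots\to m+2$ with $p$ false only at $m+2$. ∎

This proves Theorem 1.1(3).

### 8.2 A cyclic calculus with path summaries

To refute $p\wedge\langle a^*\rangle[(a^\smile)^*]\neg p$ by decomposition alone, one walks along a path of unknown length and then returns along it. A finite proof must remember this path without storing all its nodes. The calculus $\mathbf C$ has structural actions for this purpose. It uses labelled cyclic proofs as in [5], automata as actions as in [10], and names which certify cycles, in the style of [19].

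**Formulas and transitions.** From now on formulas are in negation normal form, built from $p,\bar p,\top,\bot$ by $\wedge,\vee,[\alpha],\langle\alpha\rangle$. We write $\bar A$ for the negation normal form of $\neg A$, which has the same size as $A$. Converse is pushed down to atoms, and $a$ ranges over atomic actions and their converses. A *letter* $\ell$ is such an $a$, or the symbol $\varepsilon=\varepsilon^\smile$, which denotes the identity relation.

Diamond formulas have the following *transitions*:

$$\langle a\rangle B\xrightarrow{a}B,\qquad\langle A?\rangle B\xrightarrow{\varepsilon}B,\qquad\langle\alpha;\beta\rangle B\xrightarrow{\varepsilon}\langle\alpha\rangle\langle\beta\rangle B,$$
$$\langle\alpha_1\cup\alpha_2\rangle B\xrightarrow{\varepsilon}\langle\alpha_i\rangle B,\qquad\langle\alpha^*\rangle B\xrightarrow{\varepsilon}B,\qquad\langle\alpha^*\rangle B\xrightarrow{\varepsilon}\langle\alpha\rangle\langle\alpha^*\rangle B.$$

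The *core* of a formula is obtained by deleting all its leading diamonds.

**Summaries.** A *state* is a pair $s=(\Gamma_s,C_s)$, where $\Gamma_s$ is a finite set of formulas and $C_s\in\Gamma_s$. An *edge* is a triple $(s,\ell,t)$. A *summary* $G(s,t)$ consists of states $s,t$ and a finite set $G$ of edges containing a walk from $s$ to $t$. The empty walk is allowed when $s=t$.

Worlds $u,v$ are *related by $G(s,t)$ in $n$ steps* if there are a walk $s=s_0,\ell_1,s_1,\dots,\ell_n,s_n=t$ in $G$ and worlds $u=u_0,\dots,u_n=v$ such that

$$u_{i-1}\,R_{\ell_i}\,u_i\quad(1\le i\le n),\qquad u_i\Vdash\Gamma_{s_i}\quad(0\le i\le n).$$

Write $\dot D$ for the state $(\{D\},D)$. For a diamond formula $C$, let $G_C$ consist of the edges $(\dot D,\ell,\dot D')$ such that $D\xrightarrow{\ell}D'$ and $D$ is reachable from $C$ by zero or more transitions.

**Sequents.** The letters $x,y,z,w$ now denote labels for worlds. A *sequent* is a finite set of assertions of the forms

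$$x:A,\qquad x\,\ell\,y,\qquad x\,G(s,t)\,y.$$

We identify $x\,\ell\,y$ with $y\,\ell^\smile x$. We write $x:\Gamma$ for $\{x:A\mid A\in\Gamma\}$, and $x:s$ for $x:\Gamma_s$. A summary assertion may carry a *name* $\kappa$, and each name occurs at most once in a sequent. Sequents are read conjunctively, and the calculus refutes them.

**Expansion rules.** The notation $\Theta\rightsquigarrow\Theta_1\mid\dots\mid\Theta_k$ stands for the rule with conclusion $\Xi,\Theta$ and premises $\Xi,\Theta,\Theta_i$. Summaries in $\Theta$ may be named. Those added are unnamed, except in the rule *name*.

The *local rules* act at a single label, which we omit. The sets $\{p,\bar p\}$ and $\{\bot\}$ are closed by rules with no premises. The other local rules are

$$A\wedge B\rightsquigarrow A,B\qquad A\vee B\rightsquigarrow A\mid B\qquad\langle A?\rangle B\rightsquigarrow A\qquad[A?]B\rightsquigarrow\bar A\mid B$$
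$$[\alpha;\beta]B\rightsquigarrow[\alpha][\beta]B\qquad[\alpha\cup\beta]B\rightsquigarrow[\alpha]B,[\beta]B\qquad[\alpha^*]B\rightsquigarrow B,[\alpha][\alpha^*]B.$$

The remaining expansion rules are these.

| Rule | Expansion |
|---|---|
| *box* | $x:[a]B,\ x\,a\,y\rightsquigarrow y:B$ |
| *dia* | $x:C\rightsquigarrow x\,G_C(\dot C,\dot B)\,y$, for $C$ a diamond with core $B$, and $y$ fresh |
| *eq* | $x\,\varepsilon\,y,\ \varphi\rightsquigarrow\varphi'$, where $\varphi'$ is $\varphi$ with one $x$ changed to $y$ |
| *read* | $x\,G(s,t)\,y\rightsquigarrow x:s,\ y:t$ |
| *nil* | $x:s\rightsquigarrow x\,\varnothing(s,s)\,x$ |
| *edge* | $x:s,\ x\,\ell\,y,\ y:t\rightsquigarrow x\,\{(s,\ell,t)\}(s,t)\,y$ |
| *join* | $x\,G(s,r)\,z,\ z\,G'(r,t)\,y\rightsquigarrow x\,(G\cup G')(s,t)\,y$ |
| *name* | $x\,G(s,t)\,y\rightsquigarrow x\,G^\kappa(s,t)\,y$, where $\kappa$ occurs nowhere on the branch from the root to the conclusion |

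**Unfolding rules.** Let the conclusion be $\Xi,\ x\,G^\kappa(s,t)\,y$, and let $w$ be fresh.

- *Left unfolding* has a premise $\Xi,\ x\,\ell\,w,\ w\,G^\kappa(q,t)\,y$ for each $(s,\ell,q)\in G$ such that $G(q,t)$ is a summary.
- *Right unfolding* has a premise $\Xi,\ x\,G^\kappa(s,q)\,w,\ w\,\ell\,y$ for each $(q,\ell,t)\in G$ such that $G(s,q)$ is a summary.

When $s=t$, both rules also have the *empty premise* $\Xi,\ x\,\varepsilon\,y$.

**Weakening and substitution.** From the premise $\Omega$ one may conclude any sequent containing $\Omega$, or the image of $\Omega$ under any map on labels.

**Definition 8.3.** A *derivation* is a finite tree built from these rules. A leaf is a *repeat* if some node strictly below it, its *companion*, carries the same sequent, and some name in that sequent is unfolded between the two. A leaf is *open* if it is neither a repeat nor closed by a rule with no premises. A *refutation* is a derivation without open leaves. A *proof* of $A$ is a refutation of $x:\bar A$.

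Let $\mathrm{Cl}(A)$ be the least set containing $A$ and closed under the local rules, the transitions, and $[a]B\mapsto B$. It is finite, because it lies inside the Fischer–Ladner closure of $A$ with negations added [9]. It need not itself be closed under negation.

By inspection of the rules, every formula in a derivation of $x:A$ belongs to $\mathrm{Cl}(A)$. This includes the formulas inside summaries, since *nil*, *edge* and *join* only record information which is already present.

**Theorem 8.4.** *The sequent $x:A$ has a refutation in $\mathbf C$ iff $A$ is unsatisfiable.*

The next two subsections prove this theorem, and with it Theorem 1.1(4).

### 8.3 Soundness

Interpret labels as worlds and names as natural numbers. A named summary must hold in exactly the number of steps assigned to its name. An unnamed summary must hold in some number of steps.

If an interpretation satisfies the conclusion of a rule, then some premise has a satisfying interpretation in the same model. Surviving names keep their values, except that an unfolded name loses $1$.

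This is immediate for every rule but *dia*. For *dia*, suppose $uR_\alpha v$ and $v\Vdash D$. By induction on $\alpha$, with an inner induction on the number of iterations for $*$, there is a sequence of transitions from $\langle\alpha\rangle D$ to $D$ and a matching sequence of worlds from $u$ to $v$ at which the successive formulas hold. Repeat this until the core is reached.

Suppose now that the root of a refutation is satisfiable. Following satisfied premises, and jumping from repeats to their companions, gives an infinite walk through the finite tree. Let $c$ be a node of least height among those visited infinitely often.

Eventually the walk stays in the subtree at $c$, and it returns to $c$ infinitely often from one repeat $l$. Let $\kappa$ be a name witnessing that $l$ is a repeat. As $\kappa$ occurs at $c$, the rule *name* cannot introduce it in this subtree. Since it is present at every return to $c$, it is eventually always present, and its value never increases.

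Jumps only go downwards, so every trip from $c$ to $l$ passes through the unfolding of $\kappa$ between them. The value of $\kappa$ thus decreases infinitely often, which is impossible. ∎

### 8.4 Completeness

We adapt Pratt's elimination method [17] to sets which need not decide every formula. As in [7], a set is enlarged when information flows back to it. The new step is to carry out this enlargement along a path of unknown length by a finite derivation.

Fix $A$. From now on all sets of formulas are subsets of $\mathrm{Cl}(A)$. For a sequent $\Omega$ and a set $\mathcal T$ of sequents, all without names, write $\Omega\Rightarrow\mathcal T$ if the following holds:

> for every sequent $\Xi$, there is a derivation of $\Xi,\Omega$ whose open leaves all have the form $\Xi,\Omega'$ with $\Omega'\in\mathcal T$.

Such derivations compose by grafting, after the names they introduce have been renamed apart. We use weakening tacitly.

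A family $\mathcal H$ of sets is a *cover* if, for all $x$ and $\Gamma$,

$$x:\Gamma\ \Rightarrow\ \{x:\Gamma'\mid\Gamma\subseteq\Gamma'\in\mathcal H\}.$$

Call $\Gamma$ a *Hintikka set* if every local rule applicable to $\Gamma$ has a premise which adds nothing to it. The Hintikka sets form a cover, by downward induction on $|\Gamma|$: any other set admits a local rule all of whose premises are strictly larger.

Put $\Gamma/a:=\{B\mid[a]B\in\Gamma\}$ and $\Gamma/\varepsilon:=\Gamma$. From $x:\Gamma$ and $x\,\ell\,y$, the rules *box* and *eq* add $y:\Gamma/\ell$. We call this *propagation*. An edge $(s,\ell,t)$ is

- *legal* if $C_s\xrightarrow{\ell}C_t$;
- *coherent* if $\Gamma_s/\ell\subseteq\Gamma_t$ and $\Gamma_t/\ell^\smile\subseteq\Gamma_s$.

A summary is *$\mathcal H$-saturated* if all its edges are legal and coherent, and all its states, including its two end states, have their sets in $\mathcal H$. Write $s\le s'$ if $C_s=C_{s'}$ and $\Gamma_s\subseteq\Gamma_{s'}$.

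**Lemma 8.5 (Saturation).** *Let $\mathcal H$ be a cover, let $G(s,t)$ have only legal edges, and let $s\le s^+$. Then*

$$x:s^+,\ x\,G(s,t)\,y\ \Rightarrow\ \{x\,K(s',t')\,y\mid K(s',t')\text{ is }\mathcal H\text{-saturated},\ s'\ge s^+,\ t'\ge t\}.$$

The proof is in Appendix A.2.

For $\Gamma\in\mathcal H$, call a diamond $C\in\Gamma$ *fulfilled* if there is an $\mathcal H$-saturated summary from $(\Gamma,C)$ to a state $t$ such that $C_t$ is the core of $C$.

**Lemma 8.6.** *If $\mathcal H$ is a cover and $\Gamma\in\mathcal H$ contains an unfulfilled diamond $C$, then $\mathcal H\setminus\{\Gamma\}$ is a cover.*

*Proof.* Starting from $x:\Gamma$, apply *dia* to $C$, and then Lemma 8.5 with $s^+=(\Gamma,C)$. Each open leaf contains an $\mathcal H$-saturated summary from some $(\Gamma',C)$ to a state for the core of $C$, where $\Gamma\subseteq\Gamma'\in\mathcal H$. Since $C$ is unfulfilled in $\Gamma$, we have $\Gamma'\ne\Gamma$. By *read*,

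$$x:\Gamma\ \Rightarrow\ \{x:\Gamma'\mid\Gamma\subsetneq\Gamma'\in\mathcal H\}.$$

Graft this onto each open leaf for $x:\Gamma$ in the derivations witnessing that $\mathcal H$ is a cover. ∎

Start with all Hintikka sets and apply Lemma 8.6 as long as possible. We reach a cover $\mathcal H$ of Hintikka sets in which every diamond is fulfilled. If no member of $\mathcal H$ contains $A$, the cover property gives $x:A\Rightarrow\varnothing$, which is a refutation. Otherwise $A$ is satisfiable, by the next lemma.

**Lemma 8.7.** *Define a model on $\mathcal H$ by making $p$ true at $\Gamma$ iff $p\in\Gamma$, and by putting $\Gamma R_a\Gamma'$ iff $\Gamma/a\subseteq\Gamma'$ and $\Gamma'/a^\smile\subseteq\Gamma$. Then $D\in\Gamma$ implies $\Gamma\Vdash D$.*

*Proof.* By definition, $R_{a^\smile}$ is the converse of $R_a$. We use induction on the size of $D$. The propositional cases hold because $\Gamma$ is a Hintikka set.

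Let $D=[\alpha]B$. We show by induction on the subactions $\beta$ of $\alpha$ that, for all $F$ and all $\Gamma_1,\Gamma_2\in\mathcal H$,

$$[\beta]F\in\Gamma_1\text{ and }\Gamma_1R_\beta\Gamma_2\quad\text{imply}\quad F\in\Gamma_2.$$

The atomic case holds by definition. Composition, choice and iteration follow from their local rules. If $\beta=T?$, then $\Gamma_1=\Gamma_2\Vdash T$. The main induction hypothesis gives $\bar T\notin\Gamma_1$, so $F\in\Gamma_1$. Taking $\beta=\alpha$ and applying the main hypothesis to $B$ settles the box case.

Let $D$ be a diamond. Fulfilment gives a walk $(\Gamma_0,C_0),\dots,(\Gamma_n,C_n)$ of legal coherent edges within $\mathcal H$, from $(\Gamma,D)$ to the core of $D$. By the main hypothesis, $\Gamma_n\Vdash C_n$.

Truth now passes backwards along the walk. An $a$-edge is an $R_a$-step, and an $\varepsilon$-edge has $\Gamma_i=\Gamma_{i+1}$. For an $\varepsilon$-transition, $C_{i+1}$ entails $C_i$, except when $C_i=\langle T?\rangle C_{i+1}$. In that case $T\in\Gamma_i$ by the local rule. As $T$ is a test occurring in $D$, the main hypothesis gives $\Gamma_i\Vdash T$. Hence $\Gamma_0\Vdash D$. ∎

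This proves Theorem 8.4. In particular, adding the sound cut rule $\varnothing\rightsquigarrow x:B\mid x:\bar B$ to $\mathbf C$ proves no new formula.

## 9 Conclusions

With paths in place of transitive actions, every connective has its adjoints, and iteration is governed by structural rules which do not involve formulas. Conservativity then follows from soundness, and converse is covered as well.

The remaining infinitary rule is not a symptom of poor expressivity. By Theorem 8.2, a finite cut-free derivation in a Belnap calculus cannot distinguish induction from a bounded approximation to it. Structural iteration does lead to finite cut-free proofs once cycles are admitted, as Theorem 8.4 shows.

Two questions remain open. The calculus $\mathbf C$ is labelled, and we do not know whether some cyclic calculus with the full display property is cut-free complete for CPDL. Also, our proof that cut is admissible in $\mathbf C$ is semantic, and a syntactic elimination procedure is still to be found.

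## A Appendix

### A.1 Cut elimination for $\mathbf D$, principal stage

The propositional cases belong to the base. A principal cut on an atom has the identity axiom as its conclusion. In each remaining case we start from the premises of the two introductions.

- **$f(c_1,\dots,c_k)$ with $f\in\{\,;\,,\smile,?,\Diamond\}$.** We have $x_i\vdash c_i$ and $\hat f(\bar c)\vdash\Sigma$. Display and cut each $c_i$ to get $\hat f(\bar x)\vdash\Sigma$.
- **$[\alpha]A$.** We have $X\vdash\alpha\vartriangleright A$, $\Pi\vdash\alpha$ and $A\vdash Y$. Display and cut $\alpha$, then $A$, to get $X\vdash\Pi\vartriangleright Y$.
- **$\Box\alpha$.** We have $\Delta\vdash\check\Box\alpha$ and $\alpha\vdash\Sigma$. Pass to $\mathsf S\Delta\vdash\alpha$, cut, and display $\Delta$ to get $\Delta\vdash\check\Box\Sigma$.
- **$\alpha_1\cup\alpha_2$.** We have $\Pi\vdash\alpha_i$ and $\alpha_i\vdash\Sigma$ for some $i$. Cut on $\alpha_i$.

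All new cuts are type-uniform and on proper subterms. ∎

### A.2 Proof of the Saturation Lemma

Repeats are created only through the following observation.

**Lemma A.1.** *Let $\mathcal I$ be a finite set of sequents containing the name $\kappa$, and let $\mathcal T$ be a set of sequents. Suppose each member of $\mathcal I$ has a derivation in which every open leaf either is in $\mathcal T$, or is in $\mathcal I$ and lies above an unfolding of $\kappa$. Then each member of $\mathcal I$ has a derivation with all open leaves in $\mathcal T$.*

*Proof.* Graft the given derivations repeatedly onto the open leaves outside $\mathcal T$, renaming the names they introduce. Stop at a leaf whose sequent was already the root of one of these derivations on the same branch. That leaf is a repeat. Each branch uses at most $|\mathcal I|$ of the derivations, so the resulting tree is finite. ∎

Fix the cover $\mathcal H$. Let $\mathbf G_j(s,t)$ be the set of summaries from $s$ to $t$ whose edges are legal and whose states, including $s$ and $t$, all have at least $j$ formulas. Let $\mathbf K_j(s,t)$ consist of its $\mathcal H$-saturated members. These sets are finite and decrease with $j$, and both classes are preserved by *join*.

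Inside an assertion, $\mathbf G_j(s,t)$ or $\mathbf K_j(s,t)$ stands for an arbitrary member of that set. In a set of sequents, all members are allowed. Note that enlarging the states of an edge preserves legality.

We prove three statements for every $j$.

**(a$_j$) Repairing a saturated path.** If $t<t^+$, then
$$x\,\mathbf K_j(s,t)\,y,\ \ y:t^+\ \Rightarrow\ \{x\,\mathbf K_j(s',t')\,y\mid s'\ge s,\ t'\ge t^+\}.$$

**(b$_j$) Attaching an edge.** If $(r,\ell,q)$ is legal and $|\Gamma_q|\ge j$, then
$$x\,\mathbf K_j(s,r)\,z,\ \ z\,\ell\,w,\ \ w:q\ \Rightarrow\ \{x\,\mathbf K_j(s',q')\,w\mid s'\ge s,\ q'\ge q\}.$$

**(c$_j$) Saturating a path.** If $s\le s^+$, then
$$x:s^+,\ \ x\,\mathbf G_j(s,t)\,y\ \Rightarrow\ \{x\,\mathbf K_j(s',t')\,y\mid s'\ge s^+,\ t'\ge t\}.$$

Lemma 8.5 is (c$_0$). For $j>|\mathrm{Cl}(A)|$, the statement (c$_j$) is vacuous. So it suffices to prove the three implications below. The induction on $j$ works because every node affected by a repair gains a formula.

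**From (c$_{j+1}$) to (a$_j$).** Fix a context $\Xi$, a fresh label $z$ and a fresh name $\kappa$. Let $\mathcal I$ be the finite set of sequents

$$\Xi,\quad x\,\mathbf K_j^\kappa(s,r)\,z,\quad z\,\mathbf G_{j+1}(r^+,t')\,y\qquad\text{with }r\le r^+\text{ and }t^+\le t'.$$

We first reach $\mathcal I$. Since $|\Gamma_{t^+}|\ge j+1$, the rule *nil* adds $y\,\mathbf G_{j+1}(t^+,t^+)\,y$. Name the given summary $\kappa$. After weakening, the sequent is the image of a member of $\mathcal I$ under $z\mapsto y$, so substitution applies.

Now start from any member of $\mathcal I$. By *read* and (c$_{j+1}$), replace its second summary by

$$z\,\mathbf K_{j+1}(r',t'')\,y\qquad\text{with }r'\ge r^+\text{ and }t''\ge t'.$$

Then unfold $\kappa$ on the right.

In the empty premise we have $r=s$ and $x\,\varepsilon\,z$. The rule *eq* gives $x\,\mathbf K_{j+1}(r',t'')\,y$, which is a target of (a$_j$).

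Any other premise contains $x\,\mathbf K_j^\kappa(s,q)\,w$ and $w\,\ell\,z$, where $(q,\ell,r)$ is legal and coherent. Use *read* to add $w:q$ and $z:r'$. Propagate to obtain $w:q^+$, where

$$q^+:=(\Gamma_q\cup\Gamma_{r'}/\ell^\smile,\ C_q).$$

There are two cases.

- If $q^+=q$, then $(q,\ell,r')$ is coherent, since also $\Gamma_q/\ell\subseteq\Gamma_r\subseteq\Gamma_{r'}$. The rule *edge* and two applications of *join* give the target $x\,\mathbf K_j(s,t'')\,y$.
- If $q^+>q$, then $|\Gamma_{q^+}|\ge j+1$. The rules *edge* and *join* give $w\,\mathbf G_{j+1}(q^+,t'')\,y$. Keep only this assertion, $x\,\mathbf K_j^\kappa(s,q)\,w$ and $\Xi$. The result is the image of a member of $\mathcal I$ under $z\mapsto w$. So we return to $\mathcal I$ above an unfolding of $\kappa$.

Lemma A.1 yields (a$_j$).

**From (a$_j$) to (b$_j$).** We use downward induction on $|\Gamma_r|$. Add $z:r$ by *read*, propagate to $w$, and apply the cover property at $w$. At each open leaf we have $w:q'$ with

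$$q'\ge q,\qquad\Gamma_r/\ell\subseteq\Gamma_{q'}\in\mathcal H.$$

If $\Gamma_{q'}/\ell^\smile\subseteq\Gamma_r$, then $(r,\ell,q')$ is legal and coherent, and *edge* and *join* give a target.

Otherwise, propagating back gives $z:r^+$ with $r^+>r$. By (a$_j$), we obtain $x\,\mathbf K_j(s',r')\,z$ with $s'\ge s$ and $r'>r$. The assertions $z\,\ell\,w$ and $w:q$ are kept in the context, so the induction hypothesis applies.

**From (b$_j$) to (c$_j$).** Fix $\Xi$ and fresh $z$ and $\kappa$. Let $\mathcal I$ be the finite set of sequents

$$\Xi,\quad x\,\mathbf K_j(s',r')\,z,\quad z\,\mathbf G_j^\kappa(r,t)\,y\qquad\text{with }s^+\le s'\text{ and }r\le r'.$$

To reach $\mathcal I$, apply the cover property at $x$. This gives $x:s'$ with $s'\ge s^+$ and $\Gamma_{s'}\in\mathcal H$. The rule *nil* adds $x\,\mathbf K_j(s',s')\,x$. Name the given summary $\kappa$, weaken, and use substitution with $z\mapsto x$.

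Starting from a member of $\mathcal I$, unfold $\kappa$ on the left. In the empty premise we have $r=t$ and $z\,\varepsilon\,y$, so *eq* gives the target $x\,\mathbf K_j(s',r')\,y$.

Any other premise contains $z\,\ell\,w$ and $w\,\mathbf G^\kappa_j(q,t)\,y$, where $(r,\ell,q)$ is legal. Then $(r',\ell,q)$ is legal too. By *read* and (b$_j$), we obtain $x\,\mathbf K_j(s'',q')\,w$ with $s''\ge s'$ and $q'\ge q$. Weakening and substitution with $z\mapsto w$ return us to $\mathcal I$ above an unfolding of $\kappa$. Lemma A.1 yields (c$_j$). ∎
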